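\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\srk}{\operatorname{rk}_{\pm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\begin{document}

\title[The sign rank of a random matrix]{Bounds on the leading term for the\\ sign rank of a random matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

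\begin{abstract}
The sign rank $\srk S$ of a matrix $S$ with entries $\pm1$ is the least rank of a real matrix with the same signs. Alon, Frankl and R\"odl showed in 1985 that, for almost all $n\times n$ matrices, it lies between $n/32$ and $(1/2+o(1))n$. We prove that $n/9<\srk S<0.24\,n$ for almost all $S$. In particular, the sign rank of a random matrix is well below the value $(1-1/\sqrt2)n$ suggested by counting two signs per parameter.
\end{abstract}

\maketitle

\textbf{Keywords:} sign rank, random matrix, graph matrix, communication complexity.

\medskip
\textbf{MSC2020:} 15B35, 60B20, 68Q11, 14P10.

\section{Introduction}

Given $S\in\{\pm1\}^{n\times n}$, let $\srk S$ be the least rank of a real matrix $X$ with $S_{xy}X_{xy}>0$ for all $x,y$. This \emph{sign rank} is the least dimension in which $S$ describes the position of $n$ points with respect to $n$ hyperplanes through the origin. Up to an additive constant, its binary logarithm is the unbounded-error communication complexity of $S$ \cite{PS}. Its role in learning theory and geometry is surveyed in \cite{AMY}.

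Alon, Frankl and R\"odl \cite[Corollary~1.2]{AFR} proved that the largest sign rank of an $n\times n$ matrix lies between $n/32$ and $(1/2+o(1))n$, and remarked that $1/32$ can be somewhat improved. Their lower bound is a counting argument, so both estimates apply to a uniformly random matrix. The constant in front of $n$ appears among the open problems in \cite{BK}, and we know of no better published estimates.

A parameter count suggests an answer. Matrices of rank at most $r$ form a variety of dimension $2rn-r^2$. A general linear subspace of $\R^N$ meets almost all orthants if its dimension exceeds $(1/2+\varepsilon)N$, and almost none if its dimension is below $(1/2-\varepsilon)N$ \cite{C}. If the variety behaved like a linear space, the sign rank of a random matrix would be about $(1-1/\sqrt2)n=0.2928\ldots n$.

We show that this prediction is wrong. With probability tending to $1$, a random sign matrix satisfies
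\[
\frac n9<\srk S<0.24\,n
\]
(Proposition~\ref{Final}). Thus a variety of dimension less than $0.43\,n^2$ meets almost all orthants of $\R^{n\times n}$, and the ratio between the upper and the lower estimate drops from $16$ to $2.16$. As a consequence, the one-way unbounded-error communication complexity of almost every Boolean function on $\ell+\ell$ bits is $\ell-3$ or $\ell-2$.

The lower bound comes from a more careful count of sign patterns. Most of the paper concerns the upper bound, and the idea is as follows. A matrix with the signs of $S$ is easy to produce: take a matrix $Z$ and a function $u>0$, and form the entries $S_{xy}\,u(S_{xy}Z_{xy})$. A matrix of low rank is also easy to produce: take a matrix $Y$ and apply to its singular values a function $h$ that vanishes below a threshold. Expanding $u$ in Hermite polynomials, we write the first matrix as $a_1Z$ plus a nonlinear part. Expanding $h$ in Chebyshev polynomials, we write the second as $c_1Y$ plus a nonlinear part. The two matrices coincide if the first nonlinear part is $c_1Y$ and the second is $a_1Z$. This is a fixed point equation for $(Y,Z)$. We solve it, to any given accuracy, in a space spanned by graphs, in which entrywise products become parallel compositions and matrix products become series compositions. The remaining error is removed at a small cost in rank.

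Several ingredients are borrowed. The matrices attached to graphs are the graph matrices of \cite{AMP}. The Gaussian behaviour of their entries goes back to Janson \cite{J}, and for the link between Chebyshev polynomials and sums over paths see \cite{So}. We prove the versions we need, but claim no novelty for them.\footnote{We also recall recent work of Potechin, Xu and their coauthors in which Chebyshev polynomials of graph matrices are used recursively to solve semidefinite programs with random data. We are unable to give a precise reference.} Iterating nonlinear maps with their linear parts removed is the principle of orthogonal approximate message passing \cite{MP}. Our contraction condition is analogous to the one in Bolthausen's construction \cite{B}, and graph expansions of such iterations are studied in \cite{JP}.

We do not determine the leading term, and our upper bound holds for almost all matrices rather than for all of them. The number $0.24$ comes from functions $u,h$ chosen so that the computation can be checked by hand, and we do not expect it to be sharp. On the other hand, no choice of $u,h$ can bring our criterion below $1/2-1/\pi=0.1816\ldots$ (Remark~\ref{Limit}).

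\section{Preparation}

Throughout, $\cR$ and $\cC$ are disjoint sets of size $n$, and the signs $S_{xy}=S_{yx}$, for $x\in\cR$ and $y\in\cC$, are independent and uniform. All asymptotic statements are for $n\to\infty$ with the other data fixed. The symbols $o_P$ and $O_P$ refer to convergence and boundedness in probability. We write $t_+:=\max\{t,0\}$, and $\|\cdot\|_F$ is the Frobenius norm.

The letter $\xi$ denotes a standard Gaussian variable, and $\sigma$ is the semicircle law on $[-2,2]$. Their orthonormal polynomials $H_k$ and $U_k$ are given by $H_0=U_0=1$, $H_1=U_1=t$ and
\[
tH_k=\sqrt{k+1}\,H_{k+1}+\sqrt k\,H_{k-1}\;,\qquad tU_k=U_{k+1}+U_{k-1}\;.
\]
Thus $U_k(2\cos\theta)=\sin((k+1)\theta)/\sin\theta$.

\begin{defn}
A \emph{shape} is a finite simple graph $\alpha$, properly coloured with the colours ``row'' and ``column'', together with two \emph{terminals}, called source and target, such that every vertex lies on a simple path from the source to the target. The other vertices are \emph{inner}, and $|\alpha|$ is the total number of vertices. If the terminals coincide, then $\alpha$ is a single vertex and is called \emph{trivial}. Exchanging the terminals gives the shape $\alpha^T$.

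A nontrivial shape is \emph{prime} if no inner vertex separates the terminals. An \emph{rc-shape} is a shape with a row source and a column target; the simplest one is the single edge $e$. A \emph{strand} is an rc-shape whose terminals are not adjacent and whose inner vertices induce a connected graph.

Let $\cH$ be the space of finite real linear combinations of isomorphism classes of shapes, where isomorphisms preserve colours, source and target. We give it the inner product for which $\ip\alpha\beta$ is the number of isomorphisms $\alpha\to\beta$. Let $\cP\subset\cH$ be the span of the prime rc-shapes, and $\cS\subset\cH$ the span of the strands.
\end{defn}

The \emph{series composition} $\alpha\beta$ is obtained by gluing the target of $\alpha$ to the source of $\beta$; it is $0$ if their colours differ. The \emph{parallel composition}, written $\parallel$, of some strands and at most one copy of $e$ is obtained by gluing all the sources and all the targets. We extend both operations multilinearly. For $Y\in\cP$ and odd $k$, set
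\[
Y^{(k)}:=YY^TY\cdots Y^TY\qquad(k\text{ factors}).
\]
For $Z\in\cS$, let $Z^{\parallel k}$ be the parallel composition of $k$ copies of $Z$, and set
\[
G_k(Z):=\frac{Z^{\parallel k}}{\sqrt{k!}}\quad(k\text{ odd}),\qquad
G_k(Z):=\frac{e\parallel Z^{\parallel k}}{\sqrt{k!}}\quad(k\text{ even}).
\]
In particular, $Y^{(1)}=Y$, $G_0(Z)=e$ and $G_1(Z)=Z$.

\begin{rem}\label{Fact}
The inner vertices that separate the terminals of a shape occur in the same order on every simple path from source to target. Cutting at these vertices writes a nontrivial shape, in a unique way, as a series composition of primes, and isomorphisms act factor by factor. Likewise, the strands of a parallel composition correspond to the connected components left after deleting the terminals, and isomorphisms permute them. Hence
\begin{equation}\label{Inner}
\ip{Y^{(k)}}{Y'^{(l)}}=\delta_{kl}\ip Y{Y'}^k,\qquad
\ip{G_k(Z)}{G_l(Z')}=\delta_{kl}\ip Z{Z'}^k .
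\end{equation}

An rc-shape that is not prime is a strand. Indeed, its terminals are not adjacent, and every inner vertex is joined to a given separating vertex by a path of inner vertices. A parallel composition with at least two factors is prime. Therefore
\begin{equation}\label{Swap}
Y^{(k)}\in\cS\quad\text{for }k\ge3,\qquad G_k(Z)\in\cP\quad\text{for }k\ne1 .
\end{equation}
\end{rem}

\begin{defn}
Let $\gamma$ be any properly coloured finite simple graph with a source and a target, possibly equal. We define a square matrix indexed by $\cR\cup\cC$ by
\[
T(\gamma)_{xy}:=\sum_\iota\ \prod_{vw\text{ edge of }\gamma}S_{\iota(v)\iota(w)}\;,
\]
where $\iota$ runs over the colour-preserving injections of the vertex set into $\cR\cup\cC$ that send the source to $x$ and the target to $y$. For a shape $\alpha$, put
\[
M(\alpha):=n^{-(|\alpha|-1)/2}\,T(\alpha)\;.
\]
For an rc-shape $\alpha$, let $[\alpha]$ be the $\cR\times\cC$ block of $\sqrt n\,M(\alpha)$. We extend $M$ and $[\,\cdot\,]$ linearly. Note that $[e]=S$ and $M(\alpha^T)=M(\alpha)^T$.
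\end{defn}

\begin{rem}\label{Count}
A product of two monomials in the above sums has mean $1$ if the two images have the same edges, and mean $0$ otherwise. Suppose that $\gamma$ has $p$ vertices, $q$ of which are isolated and not terminals. Once an injection $\iota$ is chosen, there are $O(n^q)$ injections with the same terminal images and the same set of image edges. Hence
\begin{equation}\label{Second}
\E\|T(\gamma)\|_F^2=O\left(n^{p+q}\right).
\end{equation}
In particular, $\E\|M(W)\|_F^2=O(n)$ for all $W\in\cH$.

For two rc-shapes, injections with the same terminal images and the same image edges differ by an isomorphism. So if $W$ is a combination of rc-shapes, then
\begin{equation}\label{Iso}
\E\,[W]_{xy}^2=\|W\|^2+o(1)\;.
\end{equation}
By symmetry, all entries of $[W]$ have the same law.
\end{rem}

The next two lemmas describe the entries and the singular values of these matrices. Both proofs sort pairs of injections of two graphs $\alpha,\beta$ according to which vertices of $\alpha$ have the same image as which vertices of $\beta$. We call such a pattern an \emph{overlap}, and the identified vertices \emph{shared}. Since $S_{xy}^2=1$, the pairs with a given overlap contribute $T(\gamma)$, where $\gamma$ is obtained by gluing $\alpha$ and $\beta$ along the shared vertices and deleting the edges common to both. We denote by $Q$ the set of isolated vertices of $\gamma$ that are not terminals of $\gamma$. In both proofs we use the following observation.
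\begin{equation}\label{Closed}
\parbox{0.85\textwidth}{A vertex of $Q$ is shared, and it has the same neighbours in $\alpha$ as in $\beta$. In particular, all these neighbours are shared.}
\end{equation}

\begin{lemma}\label{Entries}
Let $Z\in\cS$ with $\|Z\|=1$. Fix $x\in\cR$, $y\in\cC$, and set $z:=[Z]_{xy}$, $s:=S_{xy}$. Then $sz$ converges to $\xi$ in law and in all moments, and for every $k\ge0$
\[
s\,[G_k(Z)]_{xy}-H_k(sz)\longrightarrow0\quad\text{in }L^2 .
\]
\end{lemma}

\begin{proof}
Let $\alpha$ be a strand and $\beta$ a parallel composition of strands. We have
\[
[\alpha]_{xy}[\beta]_{xy}=n^{-(|\alpha|+|\beta|-4)/2}\sum T(\gamma)_{xy}\;,
\]
summed over the overlaps that identify the two sources and the two targets. Consider an overlap with $m$ shared inner vertices, and put $q:=|Q|\le m$. The graph $\gamma$ has $|\alpha|+|\beta|-2-m$ vertices. Dividing \eqref{Second} by the number $n^2$ of entries, we see that the contribution of this overlap has second moment $O(n^{q-m})$. So only the overlaps with $q=m$ matter.

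The overlap with $m=0$ gives $[\alpha\parallel\beta]_{xy}$. If $q=m>0$, then by \eqref{Closed} the set $Q$ is a union of components of the inner part, both in $\alpha$ and in $\beta$. As $\alpha$ is a strand, the overlap is an isomorphism of $\alpha$ onto one of the strands of $\beta$. Each such isomorphism contributes $(1+o(1))[\beta']_{xy}$, where $\beta'$ is $\beta$ without that strand, because the isolated vertices can be placed in $(1+o(1))n^{|\alpha|-2}$ ways. Here $[\beta']_{xy}$ means $1$ if no strand is left.

Put $z_0:=1$ and $z_k:=[Z^{\parallel k}]_{xy}/\sqrt{k!}$. Since $\|Z\|=1$, multilinearity gives
\[
z\,z_k=\sqrt{k+1}\,z_{k+1}+\sqrt k\,z_{k-1}+o(1)\quad\text{in }L^2\qquad(k\ge1).
\]
All these variables are polynomials of bounded degree in independent signs. By hypercontractivity \cite[Theorem~9.21]{O}, their $L^p$ norms are bounded by constant multiples of their $L^2$ norms, for each finite $p$. So $z$ is bounded, and the errors tend to $0$, in every such $L^p$. By induction, $z_k-H_k(z)\to0$ in every such $L^p$.

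For $k\ge1$ we have $\E z_k=0$, hence $\E H_k(z)\to0$. Thus $z$ converges to $\xi$ in moments, and therefore in law. The same holds for $sz$, because $z$ does not involve $s$. Finally, $s\,[G_k(Z)]_{xy}=s^kz_k$ and $H_k(sz)=s^kH_k(z)$.
\end{proof}

For $0<\tau<2$, set $\rho(\tau):=\sigma\{t:|t|>\tau\}$.

\begin{lemma}\label{Spectrum}
Let $Y\in\cP$ with $\|Y\|=1$, let $0<\tau<2$, and let $p=\sum_kc_kU_k$ be an odd polynomial. There is a random $n\times n$ matrix $X$ such that
\[
\rk X\le\left(\rho(\tau)+o_P(1)\right)n\;,\qquad
\frac1{n^2}\Big\|X-\sum_kc_k[Y^{(k)}]\Big\|_F^2\le2\int_{-\tau}^\tau p^2\,d\sigma+o_P(1)\;.
\]
\end{lemma}

\begin{proof}
Let $\alpha$ be a prime shape, and let $\beta=\beta_1\beta'$ be a nontrivial shape with first prime factor $\beta_1$. We claim that
\begin{equation}\label{Prod}
M(\alpha)M(\beta)=M(\alpha\beta)+\ip{\alpha^T}{\beta_1}M(\beta')+R\;,\qquad\E\|R\|_F^2=O(1)\;.
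\end{equation}
We may assume that the target of $\alpha$ and the source of $\beta$ have the same colour, since otherwise all terms vanish. The left side is then
\[
n^{-(|\alpha|+|\beta|-2)/2}\sum T(\gamma)\;,
\]
summed over the overlaps that identify these two vertices to one vertex $w$. The terminals of $\gamma$ are the source of $\alpha$ and the target of $\beta$. Let $m$ be the number of all shared vertices and $q:=|Q|$. By \eqref{Second}, the contribution of the overlap has expected squared norm $O(n^{2-m+q})$. It can be put into $R$ unless at most one shared vertex lies outside $Q$. We examine the remaining overlaps in two cases.

Suppose first that $w\notin Q$, so that all the other shared vertices lie in $Q$. Any $v\in Q$ is joined to the source of $\alpha$ by a path in $\alpha$ that avoids $w$. By \eqref{Closed} this path would stay in $Q$, which contains no terminal of $\gamma$. Hence $Q$ is empty, only $w$ is shared, and the contribution is $M(\alpha\beta)$.

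Suppose now that $w\in Q$. Every path in $\alpha$ from $w$ to the source has to leave $Q$, and by \eqref{Closed} it does so at a shared vertex. So there is exactly one shared vertex $c\notin Q$, and it lies on all these paths. Since $\alpha$ is prime, $c$ is the source of $\alpha$. Every other vertex of $\alpha$ is joined to $w$ by a path that avoids $c$, so it lies in $Q$. By \eqref{Closed} again, $\alpha^T$ is a subgraph of $\beta$ attached to the rest only at $c$, and the target of $\beta$ is not in $Q$. Therefore the overlap is an isomorphism $\alpha^T\to\beta_1$. Conversely, for each such isomorphism $\gamma$ consists of $\beta'$ and $|\alpha|-1$ isolated vertices, and the contribution is $(1+O(1/n))M(\beta')$. This proves \eqref{Prod}.

Set $N_0:=I$ and $N_k:=M\big((Y+Y^T)^k\big)$, the power being taken in series composition. Put $N:=N_1$, a symmetric matrix of size $2n$. Since $\|Y\|=1$, \eqref{Prod} gives
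\[
NN_k=N_{k+1}+N_{k-1}+R_k\;,\qquad\|R_k\|_F=O_P(1)\qquad(k\ge1).
\]
Let $K:=\log n$, and let $\Pi$ be the spectral projector of $N$ for the interval $[-K,K]$. It commutes with $N$, and $N\Pi$ has operator norm at most $K$. By induction on $k$,
\begin{equation}\label{Cheb}
\left\|\Pi\left(N_k-U_k(N)\right)\right\|_F=O_P\left(K^k\right).
\end{equation}
Moreover, $\rk(I-\Pi)\le\|N\|_F^2/K^2=o_P(n)$. For $k\ge1$ the diagonal of $N_k$ is zero, so
\[
|\tr\Pi N_k|=|\tr(I-\Pi)N_k|\le\sqrt{\rk(I-\Pi)}\;\|N_k\|_F=o_P(n)\;.
\]
Together with \eqref{Cheb}, this gives $\tr\Pi U_k(N)=o_P(n)$ for all $k\ge1$.

Consider the measure that gives mass $1/(2n)$ to each eigenvalue of $N$ in $[-K,K]$. We have shown that its moments converge in probability to those of $\sigma$. Hence it converges to $\sigma$ weakly, in probability. Since $\sigma$ has no atoms, the spectral projector $\Pi_\tau$ of $N$ for $[-\tau,\tau]$ satisfies
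\[
\rk(I-\Pi_\tau)=2n\left(\rho(\tau)+o_P(1)\right),\qquad
\|\Pi_\tau\,p(N)\|_F^2=2n\left(\int_{-\tau}^\tau p^2\,d\sigma+o_P(1)\right).
\]
By \eqref{Cheb}, the second estimate also holds with $\sum_kc_kN_k$ in place of $p(N)$.

The matrix $N$ has zero diagonal blocks, and its eigenvalues are plus and minus the singular values of $[Y]/\sqrt n$. The projector $\Pi_\tau$ is a function of $N^2$. So it is block diagonal, and its $\cR\times\cR$ block $\Pi'$ has corank $\frac12\rk(I-\Pi_\tau)$. Put $B:=\sum_kc_k[Y^{(k)}]$. Then $\Pi'B/\sqrt n$ is a block of $\Pi_\tau\sum_kc_kN_k$, and $X:=(I-\Pi')B$ has the required properties.
\end{proof}

To pass from approximate signs to exact ones we use Kashin's theorem \cite{K}. It says that for every $\varepsilon\in(0,1)$ there is $\kappa(\varepsilon)>0$ such that each $\R^n$ has a subspace $F$ of codimension at most $\varepsilon n+1$ on which $\|w\|_1\ge\kappa(\varepsilon)\sqrt n\,\|w\|_2$.

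\begin{lemma}\label{Round}
If a sign matrix $S$ and a real matrix $X$, both $n\times n$, satisfy
\[
\sum_{x,y}(1-S_{xy}X_{xy})_+^2\le\varepsilon\,\kappa(\varepsilon)^2n^2\;,
\]
then $\srk S\le\rk X+2\varepsilon n+1$.
\end{lemma}

\begin{proof}
Write $\kappa:=\kappa(\varepsilon)$. For all but at most $\varepsilon n$ columns $v$ of $X$, the corresponding column $s$ of $S$ satisfies $\sum_i(1-s_iv_i)_+^2<\kappa^2n$. We claim that $v+F^\perp$ then contains a vector with signs $s$. Otherwise we can separate this affine space from the open orthant of $s$. This gives a nonzero $w\in F$ with $s_iw_i\ge0$ for all $i$ and $\sum_iw_iv_i\le0$. But then
\[
\|w\|_1\le\sum_i|w_i|(1-s_iv_i)<\kappa\sqrt n\,\|w\|_2\;,
\]
a contradiction. We correct these columns by vectors of $F^\perp$, and replace each remaining column by the corresponding column of $S$.
\end{proof}

\section{The upper bound}

\begin{prop}\label{Fixed}
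Let $(a_k)_{k\ge0}$ and $(c_k)_{k\text{ odd}}$ be finitely supported real sequences, with $a_1c_1\ne0$, such that
\[
\sum_{k\ne1}a_k^2=c_1^2\;,\qquad\sum_{k\ne1}c_k^2=a_1^2\;,\qquad
\Big(\sum_{k\ne1}ka_k^2\Big)\Big(\sum_{k\ne1}kc_k^2\Big)<a_1^2c_1^2\;.
\]
For every $\delta>0$ there are unit vectors $Y\in\cP$ and $Z\in\cS$ with
\[
\Big\|\sum_ka_kG_k(Z)-\sum_kc_kY^{(k)}\Big\|^2\le\delta\;.
\]
\end{prop}

\begin{proof}
Define
\[
\Psi(Y):=\frac1{a_1}\sum_{k\ne1}c_kY^{(k)}\;,\qquad
\Phi(Z):=\frac1{c_1}\sum_{k\ne1}a_kG_k(Z)\;.
\]
By \eqref{Inner}, \eqref{Swap} and the two equalities in the hypothesis, $\Psi$ maps the unit sphere of $\cP$ to that of $\cS$, and $\Phi$ maps the unit sphere of $\cS$ to that of $\cP$. Since $1-t^k\le k(1-t)$ for $|t|\le1$, unit vectors $Y,Y'\in\cP$ satisfy
\[
\|\Psi(Y)-\Psi(Y')\|^2=\frac2{a_1^2}\sum_{k\ne1}c_k^2\left(1-\ip Y{Y'}^k\right)
\le\frac{\sum_{k\ne1}kc_k^2}{a_1^2}\,\|Y-Y'\|^2 .
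\]
The same estimate holds for $\Phi$, with the factor $\sum_{k\ne1}ka_k^2/c_1^2$. Hence $\Phi\circ\Psi$ is a strict contraction. If we iterate it starting from $e$, the distance between consecutive iterates tends to $0$. For an iterate $Y$ and $Z:=\Psi(Y)$, we have
\[
\sum_ka_kG_k(Z)=a_1Z+c_1\Phi(Z)\;,\qquad\sum_kc_kY^{(k)}=c_1Y+a_1Z\;.
\]
The difference is $c_1\left(\Phi(\Psi(Y))-Y\right)$, which is as small as required after finitely many steps.
\end{proof}

\begin{prop}\label{Criterion}
Let $0<\tau<2$. Let $u=\sum_ka_kH_k$ be a nonnegative function, square integrable for the Gaussian measure, and let $h=\sum_kc_kU_k\in L^2(\sigma)$ be an odd function that vanishes on $[-\tau,\tau]$. Suppose that the four sums below are finite and nonzero, and that
\begin{equation}\label{Cond}
\frac{a_1^2}{\sum_ka_k^2}+\frac{c_1^2}{\sum_kc_k^2}>1\;,\qquad
\frac{a_1^2}{\sum_kka_k^2}+\frac{c_1^2}{\sum_kkc_k^2}>1\;.
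\end{equation}
Then $\srk S\le\left(\rho(\tau)+o_P(1)\right)n$.
\end{prop}

\begin{proof}
Clearing denominators turns \eqref{Cond} into
\begin{equation}\label{Cond2}
\Big(\sum_{k\ne1}a_k^2\Big)\Big(\sum_{k\ne1}c_k^2\Big)<a_1^2c_1^2\;,\qquad
\Big(\sum_{k\ne1}ka_k^2\Big)\Big(\sum_{k\ne1}kc_k^2\Big)<a_1^2c_1^2\;.
\end{equation}
In particular $a_1c_1\ne0$. Also $\sum_{k\ne1}c_k^2>0$, because a nonzero linear function cannot vanish on an interval. For large $D$, including $D=\infty$, define $\lambda_D>0$ and $\mu_D\ge-a_0$ by
\[
\lambda_D^2\sum_{3\le k\le D}c_k^2=a_1^2\;,\qquad
(a_0+\mu_D)^2+\sum_{2\le k\le D}a_k^2=\lambda_D^2c_1^2\;.
\]
By the first inequality in \eqref{Cond2} this is possible, and $\mu_D\ge\mu:=\mu_\infty>0$. The numbers $\lambda_D$ stay bounded as $D\to\infty$. For finite $D$, the coefficients of the polynomials
\[
v=\sum_ka_k'H_k:=\mu_D+\sum_{k\le D}a_kH_k\;,\qquad
p=\sum_kc_k'U_k:=\lambda_D\sum_{k\le D}c_kU_k
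\]
satisfy all the hypotheses of Proposition~\ref{Fixed}.

Fix $\varepsilon\in(0,1)$, and let $\delta>0$ be small. Since $u\ge0$ and $h$ vanishes on $[-\tau,\tau]$, we can choose $D$ so that
\[
\E\left(\mu-v(\xi)\right)_+^2\le\sum_{k>D}a_k^2\le\delta\;,\qquad
\int_{-\tau}^\tau p^2\,d\sigma\le\lambda_D^2\sum_{k>D}c_k^2\le\delta\;.
\]
Take $Y,Z$ from Proposition~\ref{Fixed}; they do not depend on $n$. Set
\[
A:=\sum_ka_k'[G_k(Z)]\;,\qquad B:=\sum_kc_k'[Y^{(k)}]\;.
\]
Lemma~\ref{Entries} gives $\E(\mu-S_{xy}A_{xy})_+^2\le\delta+o(1)$, and \eqref{Iso} gives $\E(A_{xy}-B_{xy})^2\le\delta+o(1)$. Hence $\E(\mu-S_{xy}B_{xy})_+^2\le4\delta+o(1)$. By Markov's inequality,
\[
\sum_{x,y}(\mu-S_{xy}B_{xy})_+^2\le\sqrt\delta\,n^2
\]
with probability at least $1-4\sqrt\delta-o(1)$. By Lemma~\ref{Spectrum}, with probability $1-o(1)$ there is a matrix $X$ of rank at most $(\rho(\tau)+\varepsilon)n$ with $\|X-B\|_F^2\le3\delta n^2$. When both events occur,
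\[
\sum_{x,y}(\mu-S_{xy}X_{xy})_+^2\le\big(2\sqrt\delta+6\delta\big)n^2\;.
\]
The number $\mu$ does not depend on $\delta$. So, for all small $\delta$, Lemma~\ref{Round} applies to $X/\mu$ and gives $\srk S\le(\rho(\tau)+3\varepsilon)n+1$. As $\delta$ is arbitrarily small, this inequality holds with probability tending to $1$.
\end{proof}

\begin{prop}\label{Upper}
With probability tending to $1$, we have $\srk S\le0.2395\,n$.
\end{prop}

\begin{proof}
For $\omega\in(0,\pi)$, set
\[
\tau:=2\cos\frac\omega2\;,\qquad h(t):=\sgn(t)\sqrt{(t^2-\tau^2)_+}=\sum_kc_kU_k(t)\;.
\]
Substitute $t=2\cos(\theta/2)$, with $0\le\theta\le\pi$. Then $t^2-\tau^2=2(\cos\theta-\cos\omega)$, and the law of $|t|$ under $\sigma$ becomes $(1-\cos\theta)\,d\theta/\pi$. Integrating over $[0,\omega]$, we get
\begin{equation}\label{Norm}
\rho(\tau)=\frac{\omega-\sin\omega}\pi\;,\qquad
\sum_kc_k^2=\frac{(2+\cos\omega)\sin\omega-(1+2\cos\omega)\,\omega}\pi\;.
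\end{equation}

To find $c_1$ and $\sum_kkc_k^2$, consider on $[-\pi,\pi]$ the continuous odd function
\[
g(\theta):=\sin\frac\theta2\,\sqrt{2(\cos\theta-\cos\omega)_+}\;.
\]
Its Fourier series is $\sum_{j\ge1}c_{2j-1}\sin j\theta$. Consider also
\[
f(\zeta):=\left(1-\zeta^{-1}\right)\sqrt{1-2\zeta\cos\omega+\zeta^2}+\zeta+\zeta^{-1}\;,
\]
where the root equals $1$ at $\zeta=0$. The poles at $0$ cancel. So $f$ is holomorphic in the unit disc, with real Taylor coefficients. It is continuous up to the boundary, and absolutely continuous on the boundary.

For $\zeta=\exp(i\theta)$ the radicand is $2\zeta(\cos\theta-\cos\omega)$. Hence $f=2\cos\theta+2ig(\theta)$ when $|\theta|\le\omega$, and $f$ is real on the rest of the circle. Thus $\operatorname{Im}f=2g$ on the whole circle, and
\[
f(\zeta)=f(0)+2\sum_{j\ge1}c_{2j-1}\zeta^j\;.
\]
The coefficient of $\zeta$ in $f$ is $1-\cos\omega-\frac12\sin^2\omega$, which gives $c_1$. Next, the integrable function $-\frac12\frac{d}{d\theta}\operatorname{Re}f$ has Fourier series $\sum_jjc_{2j-1}\sin j\theta$, and it equals $\sin\theta$ for $|\theta|<\omega$. Integrate it against the Fej\'er means of $g$, which converge uniformly to $g$. In the limit,
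\[
\sum_{j\ge1}j\,c_{2j-1}^2=\frac1\pi\int_{-\pi}^\pi g(\theta)\sin\theta\,d\theta=c_1\;.
\]
Altogether,
\begin{equation}\label{Energy}
c_1=\frac{(1-\cos\omega)^2}4\;,\qquad\sum_kkc_k^2=2c_1-\sum_kc_k^2\;.
\end{equation}
We take $\cos\omega=-1/6$, so that $\omega=1.738244\ldots$ and $\sin\omega=0.986013\ldots$ Then \eqref{Norm} and \eqref{Energy} give
\[
\rho(\tau)<0.23945\;,\qquad c_1=\frac{49}{144}\;,\qquad\sum_kc_k^2<0.2066\;,\qquad\sum_kkc_k^2<0.4741\;.
\]

Now let $b:=1.06$ and
\[
u(t):=\begin{cases}0&\text{if }t\le-b,\\ (t+b)^2/(2b)&\text{if }-b\le t\le0,\\ t+b/2&\text{if }t\ge0.\end{cases}
\]
Let $\varphi$ be the Gaussian density and $I_k:=\int_0^bw^k\varphi(w-b)\,dw$. Integration by parts gives
\[
I_1=bI_0+\varphi(b)-\varphi(0)\;,\qquad I_{k+1}=bI_k+kI_{k-1}-b^k\varphi(0)\quad(k\ge1).
\]
To seven decimal places, $I_0=0.3554277$, $\varphi(b)=0.2274696$ and $\varphi(0)=0.3989423$. Therefore $I_1=0.20528$, $I_2=0.15015$ and $I_4=0.10405$, with errors below $10^{-5}$. Since $H_k'=\sqrt k\,H_{k-1}$, the Hermite coefficients of $u$ satisfy
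\begin{align*}
a_1&=\E\,u'(\xi)=\frac12+\frac{I_1}b>0.6936\;,\\
\sum_ka_k^2&=\E\,u(\xi)^2=\frac{I_4}{4b^2}+\frac12+b\varphi(0)+\frac{b^2}8<1.0866\;,\\
\sum_kka_k^2&=\E\,u'(\xi)^2=\frac12+\frac{I_2}{b^2}<0.6337\;.
\end{align*}
The left sides of \eqref{Cond} thus exceed $0.442+0.560$ and $0.759+0.244$, respectively. Both numbers are greater than $1$, so Proposition~\ref{Criterion} applies.
\end{proof}

\begin{rem}\label{Limit}
Let $u,h$ be as in Proposition~\ref{Criterion}, with $\tau=2\cos(\omega/2)$. Since $a_1=\E\,\xi u(\xi)$ and $u\ge0$, the Cauchy--Schwarz inequality gives $a_1^2\le\frac12\sum_ka_k^2$. It also gives
\[
\frac{c_1^2}{\sum_kc_k^2}\le\int_{|t|>\tau}t^2\,d\sigma=\frac{\omega-\sin\omega\cos\omega}\pi\;.
\]
So the first condition in \eqref{Cond} forces $\omega>\pi/2$, that is, $\rho(\tau)>1/2-1/\pi$.
\end{rem}

\section{The lower bound}

As in \cite{AFR}, we count the sign patterns of the entries of a matrix product. The gain comes from recovering each pattern from a single critical point. We use the following case of \cite[Proposition~2.1 and Theorem~2.2]{NR}. If $1\le k\le d$, then $k$ general polynomials of degree $2$ in $d$ variables have independent gradients at their common zeros, and a general linear function has $2^k\binom{d-1}{k-1}$ complex critical points on that zero set.

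\begin{prop}\label{Lower}
The probability that $\srk S\le n/9$ is at most $2\cdot0.991^{\,n^2}$.
\end{prop}

\begin{proof}
We may assume $n\ge9$. Put $r:=\lfloor n/9\rfloor$, $N:=n^2$ and $d:=2rn-r^2\le17N/81$. A matrix of sign rank at most $r$ is the sign pattern of a product of an $n\times r$ and an $r\times n$ matrix. After a small perturbation and a change of basis, the top $r\times r$ block of the first factor is the identity. So every such sign matrix is the vector of signs, at some point of $\R^d$, of fixed polynomials $f_1,\ldots,f_N$ of degree at most $2$.

Choose one such point for each of these sign matrices. Let $f_0(x):=C-|x|^2$, with $C$ so large that $f_0$ is positive at all the chosen points. Perturb $f_0,\ldots,f_N$ to general real polynomials of degree $2$, keeping their signs at the chosen points and keeping $\{f_0\ge0\}$ compact. Fix a general real linear function $L$.

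Let $(s_1,\ldots,s_N)$ be one of our sign vectors and put $s_0:=1$. The function $L$ attains its minimum on the nonempty compact set $\{s_if_i\ge0\text{ for all }i\}$, say at $x$. Let $J:=\{i:f_i(x)=0\}$. By generality, $|J|\le d$ and the gradients $\nabla f_i(x)$, $i\in J$, are independent. Hence there are unique multipliers $\lambda_i$ with
\[
\nabla L=\sum_{i\in J}\lambda_i\nabla f_i(x)\;,
\]
and they satisfy $s_i\lambda_i\ge0$. In particular, $J$ is not empty. No $\lambda_i$ vanishes: otherwise $x$ would be one of the finitely many critical points belonging to $J\smallsetminus\{i\}$, and the general polynomial $f_i$ vanishes at none of them.

The pair $(J,x)$ therefore determines the sign vector, since $s_i=\sgn f_i(x)$ for $i\notin J$ and $s_i=\sgn\lambda_i$ for $i\in J$. Using $\binom{d-1}{k-1}\le\binom dk\le10^d9^{-k}$, we see that the number of sign vectors is at most
\[
\sum_{k=1}^d\binom{N+1}k2^k\binom{d-1}{k-1}\le10^d\left(\frac{11}9\right)^{N+1}.
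\]
It remains to divide by $2^N$ and to note that $\frac{11}9\cdot10^{17/81}<1.982$.
\end{proof}

\begin{prop}\label{Final}
As $n\to\infty$, the proportion of the matrices $S\in\{\pm1\}^{n\times n}$ that satisfy
\[
\frac n9<\srk S<0.24\,n
\]
tends to $1$.
\end{prop}

\begin{proof}
Combine Propositions~\ref{Upper} and~\ref{Lower}.
\end{proof}

\begin{rem}
Let $n=2^\ell$ and regard $S$ as a Boolean function on $\ell+\ell$ bits. Let $k$ be the least dimension in which $S$ is realized by points and affine hyperplanes, so that $\srk S\le k+1\le\srk S+1$. By \cite{INRY}, the one-way unbounded-error communication complexity of $S$ is $\lceil\log_2(k+1)\rceil$, and its quantum counterpart is $\lceil\frac12\log_2(k+1)\rceil$. By Proposition~\ref{Final}, almost every function has $n/9<k+1\le n/4$. Its classical complexity is then $\ell-3$ or $\ell-2$, and for even $\ell$ its quantum complexity is exactly $\ell/2-1$.
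\end{rem}

\end{document}
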